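# The connecting lemma for backward contracting rational maps by a single surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rivera-Letelier's Connecting Lemma in its strengthened form. The original proof establishes the convergence of Thurston's algorithm through a rigidity theorem for nests of nice sets. We show instead that the critical values can be moved by a perturbation whose dilatation lies on a set that each orbit visits at most once. The rational map is then obtained by straightening one invariant Beltrami coefficient.

## 1. The theorem

Let $R$ be a rational map of degree $d\ge2$ with Julia set $J$. Distances, discs $\Delta(y,t)$ and areas $|\cdot|$ are spherical, except in (T2) and §2, where they are Euclidean.

Let $C$ be the set of critical points $c\in J$ such that no $R^n(c)$, $n\ge1$, is critical. For $c\in C$ put $D_c(\rho)=\Delta(R(c),\rho)$, and let $B_c(\rho)$ be the component of $R^{-1}(D_c(\rho))$ containing $c$. Put
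$$B(\rho)=\bigcup_{c\in C}B_c(\rho),\qquad E(\rho)=\bigcup_{n\ge0}R^{-n}(B(\rho)).$$
We use two hypotheses.

**BC($r$).** For all small $\rho$ and all $n\ge1$, every component of $R^{-n}(B(r\rho))$ that meets some $D_c(\rho)$ has diameter less than $\rho$.

**(A).** The set of points whose orbits do not accumulate on $C$ has positive area.

Backward Contraction with constant $r$, as defined in [RL], implies BC($r$). Orbits in the Fatou set accumulate on $J$ only at parabolic cycles, so (A) holds whenever $J\ne\widehat{\mathbb C}$.

Given $\delta>0$, a family $(v_c)_{c\in C}$ is *admissible* if $v_c\in D_c(\delta)$ and $R^n(v_c)\notin B(2\delta)$ for all $n\ge1$. A *nice set* is a union $V$ of simply connected domains $V_c\ni c$ with disjoint closures, avoiding the critical orbits in the Fatou set, such that every component $W$ of $R^{-n}(V)$, $n\ge1$, satisfies $\overline W\subset V$ or $\overline W\cap\overline V=\emptyset$.

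**Theorem.** *For each $d\ge2$ there is $r=r(d)>1$ with the following property. Let $R$ have degree $d$ and satisfy* BC($r$) *and* (A). *Then for all small $\delta>0$ admissible families exist, and there is a nice set $V$ with $B_c(\delta)\subset V_c\subset B_c(2\delta)$ such that the following holds for every admissible $(v_c)$. Write $\Omega=\bigcup_{n\ge0}R^{-n}(V)$.*

1. *There are a rational map $Q$ of degree $d$ and a $9$-quasiconformal homeomorphism $\phi$ of $\widehat{\mathbb C}$, conformal a.e. outside $\Omega$, with $\phi\circ R=Q\circ\phi$ outside $V$.*
2. *For $c\in C$ let $\xi_c$ be any homeomorphism of $\widehat{\mathbb C}$ that is the identity outside $D_c(\delta)$ and sends $R(c)$ to $v_c$. Let $\widetilde R$ equal $\xi_c\circ R$ on $B_c(\delta)$ and $R$ outside $B(\delta)$. Then there is a continuous $h:\widehat{\mathbb C}\to\widehat{\mathbb C}$, equal to $\phi$ outside $\Omega$, with*
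$$h\circ\widetilde R=Q\circ h.$$
3. *As $\delta\to0$, we have $h\to\mathrm{id}$ and $Q\to R$, uniformly on $\widehat{\mathbb C}$ and in the choice of $v_c$ and $\xi_c$.*

This contains the Connecting Lemma of [RL] and its strengthened form, Theorem D there.

The arXiv statements of these results have a misprint: they place the support of $\xi$ near the critical points, which forces $v_c=R(c)$. Their proof applies Theorem C of [RL], which concerns maps equal to $R$ outside a nice set. The perturbation treated there is therefore the one in part 2, which leaves $R$ unchanged on the other preimages of $D_c(\delta)$. The statement as printed is covered by the remark at the end of §5.

### Previous work

The theorem is due to Rivera-Letelier [RL0, RL], with quasiconformal $\xi_c$, and with $r$ and the dilatation of $\phi$ stated to depend on $R$. I know of no other proof. Shen and Wang [SW] adapted his argument to polynomial tuning, and they also run Thurston's algorithm. The proof in [RL] has four main parts:

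- an infinite sequence of compatible nice sets (§§3, 6);
- an area recursion along this sequence, which needs distortion close to $1$ (§7.2);
- a rigidity theorem, proved by induction over return domains (§4);
- the convergence of Thurston's algorithm, through a double sequence of corrected maps and an analysis of their limit geometry (§5).

### What is new

The main new step is to move $R(c)$ to $v_c$ by a map whose inverse is conformal a.e. on $E(2\delta)$. The perturbed map then has dilatation only at points that never return to $V$. This removes both the rigidity theorem and Thurston's algorithm.

The area estimate is also obtained differently. It uses the disjointness of the preimages of a wandering set, and needs neither nice sets nor distortion close to $1$. The whole proof uses just one nice set.

As by-products, $r$ depends only on $d$, the dilatation bound is absolute, and the $\xi_c$ may be arbitrary homeomorphisms. Critical relations are handled directly, without the block convention of [RL, §2.1].

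Several ideas are borrowed. Lemma 4 and the construction of $V$ follow [RL, §6], and Lemma 1 is a quantitative relative of [RL, Lemma 4.5]. The surgery principle is Shishikura's [Sh]. Maps with given boundary values that are conformal on a prescribed set, as in Lemma 2, were studied by Ohtake [O]. No result of these papers is assumed below.

### Classical tools

We write qc for quasiconformal, $\mu_f$ for the Beltrami coefficient and $K(f)$ for the maximal dilatation. Besides the theorems of Koebe and Montel and the Fatou–Sullivan classification [M], we use the following.

**(T1)** [Ah, LV] The measurable Riemann mapping theorem, and the compactness of normalized $K$-qc homeomorphisms of $\widehat{\mathbb C}$ or $\overline{\mathbb D}$. If such maps $f_n$ converge to $f$ and $\mu_{f_n}\to\mu$ a.e., then $\mu_f=\mu$.

**(T2)** Area distortion [GR]. For each $K$ there are $L,\beta>0$ such that $|g(S)|\le L|S|^\beta$ for every $K$-qc homeomorphism $g$ of $\mathbb D$ fixing $0$ and every measurable $S\subset\mathbb D$.

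**(T3)** The Ahlfors–Weill extension [AW]. Let $\Phi$ be univalent outside $\overline{\mathbb D}$, with Schwarzian derivative satisfying $(|z|^2-1)^2|\mathcal S\Phi(z)|\le k<2$. Then $\Phi$ has a qc extension to $\widehat{\mathbb C}$ whose coefficient in $\mathbb D$ is $-\frac12(1-|z|^2)^2\,\bar z^{-4}\,\mathcal S\Phi(1/\bar z)$. This has modulus at most $k/2$.

**(T4)** Gluing [DH, Ch. I, Lemma 2]. A homeomorphism of $\mathbb C$ that is qc on a bounded open set $U$ and is the identity outside $U$ is qc, and is conformal a.e. outside $U$.

## 2. Moving a point conformally on a thin set

This section involves no dynamics. For measurable $S\subset\mathbb D$ put
$$\|S\|=\sup\{|\gamma(S)|:\gamma\in\operatorname{Aut}\mathbb D\}.$$
We work with odd maps, since they automatically fix $0$.

**Lemma 1.** *Let $w$ be an odd $3$-qc homeomorphism of $\mathbb D$, conformal a.e. outside a set $S$ with $\|S\|\le1/4$. Then there is an odd qc homeomorphism $\tilde w$ of $\mathbb D$ with the same boundary values and $K(\tilde w)\le K(w)^{1/2}$.*

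*Proof.* Let $k=\|\mu_w\|_\infty\le1/2$. Let $\Phi(z)=z+b/z+O(z^{-2})$ be the qc homeomorphism of $\mathbb C$ with coefficient $\mu_w$ in $\mathbb D$ and $0$ outside. By uniqueness it is odd.

The standard identity $\|\Phi_z-1\|_2=\|\Phi_{\bar z}\|_2$ and the Beltrami equation give
$$\|\Phi_{\bar z}\|_2\le k|S|^{1/2}+k\|\Phi_{\bar z}\|_2,$$
so $\|\Phi_{\bar z}\|_2\le2k|S|^{1/2}$. By the Cauchy–Pompeiu formula $b=\frac1\pi\int_S\Phi_{\bar z}$. Hence
$$\lim_{z\to\infty}(|z|^2-1)^2|\mathcal S\Phi(z)|=6|b|\le\frac{12}{\pi}\,k\,|S|\le k.$$
For $\gamma\in\operatorname{Aut}\mathbb D$, the same computation applies to $\Phi\circ\gamma$ followed by a normalizing Möbius map, with $\gamma^{-1}(S)$ in place of $S$. It gives the same bound for $\Phi$ at $\gamma(\infty)$. So $(|z|^2-1)^2|\mathcal S\Phi(z)|\le k$ for all $|z|>1$.

Let $\widetilde\Phi$ be the extension given by (T3). It is odd, because its coefficient is even and it is odd outside $\mathbb D$. Put $\tilde w=w\circ\Phi^{-1}\circ\widetilde\Phi$. This map is odd and has the boundary values of $w$. Since $w\circ\Phi^{-1}$ is conformal,
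$$K(\tilde w)\le\frac{1+k/2}{1-k/2}\le\Big(\frac{1+k}{1-k}\Big)^{1/2}.\qquad\square$$

**Lemma 2.** *There is $\varepsilon_1>0$ with the following property. Let $S=-S$ and $\|S\|\le\varepsilon_1$. For every odd $3$-qc homeomorphism $f$ of $\mathbb D$ there is an odd $9$-qc homeomorphism $g$ of $\mathbb D$, with the same boundary values, that is conformal a.e. on $S$.*

*Proof.* If $u$ is a $9$-qc homeomorphism of $\mathbb D$ and $\gamma\in\operatorname{Aut}\mathbb D$, we can write $\gamma\circ u=u'\circ\gamma'$ with $u'(0)=0$ and $\gamma'\in\operatorname{Aut}\mathbb D$. So (T2) gives $\|u(S)\|\le L\|S\|^\beta$. Choose $\varepsilon_1$ so that this is at most $1/4$.

We construct odd maps $f_0=f,f_1,\dots$ with the same boundary values, such that $K(f_n)\le3^{2-2^{-n}}$ and the dilatation of $f_n$ on $S$ is at most $3^{2^{-n}}$.

Given $f_n$, let $u_n$ be a qc homeomorphism of $\mathbb D$ fixing $0$, with coefficient $0$ on $S$ and $\mu_{f_n}$ off $S$. It is odd and $9$-qc. The map $w_n=f_n\circ u_n^{-1}$ is $3^{2^{-n}}$-qc and conformal a.e. outside $u_n(S)$. So Lemma 1 applies to it, and $f_{n+1}=\tilde w_n\circ u_n$ has the required properties.

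On $S$ we have $\mu_{f_n}\to0$, and off $S$ we have $|\mu_{f_{n+1}}-\mu_{f_n}|=O(2^{-n})$. By (T1), any subsequential limit of $(f_n)$ will serve as $g$. $\square$

**Proposition 3.** *There is $\varepsilon_0\in(0,1)$ with the following property. Let $U\supset\mathbb D$ be a bounded simply connected domain, let $|a|\le2/3$, and let $E\subset U$ be measurable with*
$$|E\cap\Delta(y,t)|\le\varepsilon_0t^2\qquad(y\in\partial U,\ t>0).$$
*Then there is a $9$-qc homeomorphism $\eta$ of $\mathbb C$, equal to the identity outside $U$, with $\eta(a)=0$ and $\mu_\eta=0$ a.e. outside $U\setminus E$.*

*Proof.* We first choose $\varepsilon_0$ so that
$$|p^{-1}(E)|\le\varepsilon_1\quad\text{for every proper holomorphic }p:\mathbb D\to U\text{ of degree }2.\tag{1}$$
For this purpose, normalize by a similarity so that $p(0)=0$ and $\operatorname{dist}(0,\partial U)=1$. Then $p(z)=\psi\big(z\frac{z-s}{1-\bar sz}\big)$, where $|s|<1$ and $\psi$ is univalent with $\psi(0)=0$ and $1\le|\psi'(0)|\le4$. All such maps form a normal family with no constant limit. So there is an absolute constant $L$ such that $|p|<L$ and $|p'|>1/L$ outside a set of area at most $\varepsilon_1/2$. Therefore
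$$|p^{-1}(E)|\le\varepsilon_1/2+2L^2|E\cap\Delta(0,L)|\le\varepsilon_1/2+2L^2(L+1)^2\varepsilon_0,$$
which gives (1) for small $\varepsilon_0$.

Let $\eta_0$ be the inverse of $z\mapsto z+a\max(1-|z|,0)$. It is a $3$-qc homeomorphism, equals the identity outside $\mathbb D$, and sends $a$ to $0$. Take Riemann maps $\psi_0,\psi_a:\mathbb D\to U$ sending $0$ to $0$ and $a$ respectively, and put $p_0(z)=\psi_0(z^2)$ and $p_a(z)=\psi_a(z^2)$. Then $\eta_0$ lifts to an odd $3$-qc homeomorphism $f$ of $\mathbb D$ with $p_0\circ f=\eta_0\circ p_a$.

The set $S=p_a^{-1}(E)$ is symmetric, and $\|S\|\le\varepsilon_1$ by (1) applied to the maps $p_a\circ\gamma$. Let $g$ be given by Lemma 2. Being odd, it descends to a $9$-qc homeomorphism $\eta$ of $U$ with $p_0\circ g=\eta\circ p_a$. This map sends $a$ to $0$ and is conformal a.e. on $E$.

The conjugates of $g\circ f^{-1}$ by $\operatorname{Aut}\mathbb D$ are $27$-qc and fix the unit circle pointwise. By compactness, $f$ and $g$ are at bounded hyperbolic distance. By the Schwarz lemma, so are $\eta_0$ and $\eta$ in $U$. Hence $|\eta-\eta_0|\to0$ at $\partial U$, and $\eta$ extends by the identity to a homeomorphism of $\mathbb C$. Now apply (T4). $\square$

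## 3. Pull-backs

From now on $R$ satisfies (A) and BC($r$) with $r\ge8$. We assume $C\ne\emptyset$, since otherwise the theorem is trivial. Put $M=2^{2d-2}$ and $\alpha=1/M$. The constants implicit in $\lesssim$ depend only on $d$.

Fix $\rho_0$ so small that:

- **(a)** The discs $B_c(\rho_0)$ have disjoint closures and meet no $D_{c'}(\rho_0)$, and $c$ is the only critical point in $B_c(\rho_0)$.
- **(b)** If the orbit of a critical point meets $B(\rho_0)$, then its first point in $B(\rho_0)$ belongs to $C$.
- **(c)** The complement of $E(\rho_0)$ has positive area and contains two points $y_1,y_2$ at distance at least $1$.

Property (b) can be arranged because every critical point in $J$ lands in $C$, while each orbit in the Fatou set stays away from $C$. The area statement in (c) follows from (A). The points $y_i$ can be chosen in the dense set formed by the Fatou set and the periodic points.

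All radii below are less than $\rho_0$ and small enough for BC($r$) to apply. We have:

$$\begin{gathered}\text{A connected set that meets }B_c(\rho)\text{ and is mapped into }B(r\rho)\\ \text{by some }R^n,\ n\ge1,\text{ is contained in }B_c(2\rho).\end{gathered}\tag{2}$$

Indeed, its image meets $D_c(\rho)$. So $n\ge2$ by (a), and the image has diameter less than $\rho$ by BC($r$).

If $R^n(x)=c\in C$, then $n$ and $c$ are determined by $x$. We call them the *order* and *type* of $x$. Let $W_x(\rho)$ be the component of $R^{-n}(B_c(\rho))$ containing $x$. Call it *simple* if $R^{n+1}:W_x(\rho)\to D_c(\rho)$ has no critical value other than $R(c)$.

Let $X(\rho)$ be the set of those $x$ for which $W_x(\rho)$ contains a point whose first entry time to $B(\rho)$ is the order of $x$. The sets $W_x(\rho)$, $x\in X(\rho)$, cover $E(\rho)$.

**Lemma 4.**

(i) *If $x\in X(\rho)$ has order $n$, then $W=W_x(r\rho/2)$ is simple, and $R^j(W)\cap B(\rho/2)=\emptyset$ for $0\le j<n$.*

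(ii) *Every component of $E(\rho)$ lies in $W_x(2\rho)$ for some $x\in X(\rho)$.*

*Proof.* (i) If $R^j(W)$ met $B(\rho/2)$ for some $j<n$, it would lie in $B(\rho)$ by (2), contradicting $x\in X(\rho)$. Suppose now that $z\in W$ and $R^j(z)$ is critical for some $j\le n$. By (b), $R^i(z)\in C$ for some $j\le i\le n$. By what we just proved, $i=n$. So $W$ is simple.

(ii) Put $E_N=\bigcup_{n\le N}R^{-n}(B(\rho))$ and $E_\infty=E(\rho)$. Consider the assertion

$(*_N)$: for each $c$, the component of $E_N$ containing $c$ lies in $B_c(2\rho)$.

It implies that each component $Y$ of $E_N$ lies in some $W_x(2\rho)$ with $x\in X(\rho)$. Indeed, take the first $n$ such that $R^n(Y)$ meets some $B_c(\rho)$. Then $R^n(Y)$ is a connected subset of $E_N$, so it lies in $B_c(2\rho)$.

The assertion $(*_0)$ is trivial. Assume $(*_N)$, and write $E_{N+1}=B(\rho)\cup R^{-1}(E_N)$. Each component of $R^{-1}(E_N)$ is mapped into $B(2\rho)$ by a positive iterate. By (2), those that meet $B_c(\rho)$ lie in $B_c(2\rho)$, and so meet no other $B_{c'}(\rho)$. Together with $B_c(\rho)$ they therefore form a component of $E_{N+1}$. This proves $(*_{N+1})$. Finally $(*_\infty)$ follows, because each path in $E(\rho)$ lies in some $E_N$. $\square$

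**Lemma 5.** *Let $x$ have order $n$ and type $c$, and let $W_x(2\sigma)$ be simple. There is $\ell>0$ such that, for all $\rho\le\sigma$ and all measurable $Z\subset D_c(\sigma)$,*
$$\operatorname{diam}W_x(\rho)\lesssim(\rho/\sigma)^\alpha\ell,\qquad \ell\lesssim\operatorname{dist}\big(W_x(\sigma),\partial W_x(2\sigma)\big),$$
$$\ell^2|Z|/\sigma^2\lesssim|W_x(\sigma)\cap R^{-n-1}(Z)|.$$

*Proof.* Let $\kappa:D_c(2\sigma)\to\mathbb D$ be a Möbius map sending $R(c)$ to $0$. By simplicity there is a conformal isomorphism $\psi:\mathbb D\to W_x(2\sigma)$ with $\kappa\circ R^{n+1}\circ\psi(z)=z^m$. The points $x,\dots,R^n(x)$ are distinct. So $m$ is at most the product of the local degrees at all critical points, which is at most $M$.

The map $\psi$ omits $y_1$ and $y_2$. By Koebe's theorem, its spherical derivative on $\{|z|\le2^{-\alpha/2}\}$ is comparable to its value $\ell$ at $0$. The first two estimates follow, because $\psi^{-1}(W_x(\rho))$ is a disc about $0$ of radius at most $(\rho/2\sigma)^\alpha$. The third follows because $|\kappa(Z)|$ is comparable to $|Z|/\sigma^2$, and $z^m$ multiplies areas in $\mathbb D$ by at most $M^2$. $\square$

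## 4. The area estimate

Call a measurable set $Z\subset D_c(\rho_0)$ *$c$-wandering* if every orbit visits its lift $Z^c=B_c(\rho_0)\cap R^{-1}(Z)$ at most once. Put
$$A_c(\rho)=\sup\{|Z|:Z\subset D_c(\rho)\text{ is }c\text{-wandering}\},\qquad q(\rho)=\max_{c\in C}\frac{\rho^2}{A_c(\rho)}.$$

We first check that $A_c(\rho)>0$. By Montel's theorem, the images of $D_c(\rho)$ cover all but at most two points of the sphere. By (c), the points of $D_c(\rho)$ that visit $B(\rho_0)$ only finitely often therefore have positive area. For some $k$, so do those that visit it exactly $k$ times. This set is $c$-wandering, since the number of remaining visits drops at each visit.

Let $1\le\lambda\le r/4$ and $\sigma=\lambda\rho$. For each $c$ choose a $c$-wandering set $Z(c)\subset D_c(\sigma)$ of area at least $A_c(\sigma)/2$. For $x\in X(\rho)$ of order $n$ and type $c$, put
$$Z_x=W_x(\sigma)\cap R^{-n-1}(Z(c)).$$
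By Lemma 4(i), $W_x(2\sigma)$ is simple. So Lemma 5 gives
$$|W_x(\rho)|\lesssim\lambda^{-2\alpha}\,q(\lambda\rho)\,|Z_x|.\tag{3}$$

*The sets $Z_x$ of a given type $c$ are pairwise disjoint.* For different orders, a common point would visit $Z(c)^c$ twice. For equal orders $n$, the sets $W_x(\sigma)$ are different components of $R^{-n}(B_c(\sigma))$, since a simple component contains only one point of $R^{-n}(c)$. There are at most $2d-2$ types, so we can sum (3) over $x$.

**Lemma 6.** *There is $\lambda_0=\lambda_0(d)\ge2$ such that, if $r\ge4\lambda_0$, then $q(\rho)\lesssim1$ for all small $\rho$.*

*Proof.* Fix $c$. The set $D_c(\rho/4)\setminus E(\rho)$ is $c$-wandering, so its area is at most $A_c(\rho/2)$.

For $c'\in C$, let $Y_{c'}$ be the union of the $Z_x$ over those $x\in X(\rho)$ of type $c'$ for which $W_x(\rho)$ meets $D_c(\rho/4)$. Since $\sigma\le r\rho/4$, BC($r$) gives $Y_{c'}\subset D_c(\rho/2)$.

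We claim that $Y_{c'}$ is $c$-wandering. Suppose an orbit visits its lift, which lies in $B(\rho/2)$, at time $i$. At time $i+1$ it is in some $Z_x$, say of order $n$. Then it visits $Z(c')^{c'}$ at time $i+1+n$, and by Lemma 4(i) it avoids $B(\rho/2)$ at times $i+1,\dots,i+n$. So $i$ is the time of its last visit to $B(\rho/2)$ strictly before its only visit to $Z(c')^{c'}$. This determines $i$ and proves the claim. Thus $|Y_{c'}|\le A_c(\rho/2)$.

Summing (3), we obtain
$$|D_c(\rho/4)|\lesssim\big(1+\lambda^{-2\alpha}q(\lambda\rho)\big)A_c(\rho/2).$$
Hence $q(\rho/2)\le L\big(1+\lambda^{-2\alpha}q(\lambda\rho)\big)$ with $L=L(d)$. Choose $\lambda_0\ge2$ with $L\lambda_0^{-2\alpha}\le1/2$. Then for all $\rho$ below some $\rho_1$,
$$q(\rho)\le L+\tfrac12\,q(2\lambda_0\rho).$$
Each $A_c$ is positive and monotone, so $q$ is bounded on $[\rho_1,2\lambda_0\rho_1]$. Iterating gives $\limsup_{\rho\to0}q(\rho)\le2L$. $\square$

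**Proposition 7.** *For each $\varepsilon>0$ there is $\lambda=\lambda(d,\varepsilon)\ge2$ such that, if $r\ge4\lambda$, then for all small $\rho$*
$$|E(\rho)\cap\Delta(y,t)|\le\varepsilon t^2\qquad(y\notin E(2\lambda\rho),\ t>0).\tag{4}$$
*Moreover, $|E(\rho)|$ and the supremum of the diameters of the components of $E(\rho)$ tend to $0$ with $\rho$.*

*Proof.* Let $\lambda\ge\lambda_0$. Suppose $x\in X(\rho)$ and $W_x(\rho)$ meets $\Delta(y,t)$. Since $y\notin W_x(2\sigma)$, Lemma 5 gives $\operatorname{diam}W_x(\sigma)\lesssim t$. So the corresponding sets $Z_x$ all lie in a disc about $y$ of radius $\lesssim t$. Summing (3) and using Lemma 6,
$$|E(\rho)\cap\Delta(y,t)|\lesssim\lambda^{-2\alpha}t^2.$$
Summing (3) over all of $X(\rho)$ instead gives $|E(\rho)|\lesssim\lambda^{-2\alpha}|E(\lambda\rho)|$. For large $\lambda$ we obtain (4) and $|E(\rho)|\le\frac12|E(\lambda\rho)|$. So $|E(\rho)|\to0$.

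Finally, for $x\in X(\rho)$, Lemma 5 with $\sigma=2\rho$ and $Z=D_c(2\rho)$ gives
$$(\operatorname{diam}W_x(2\rho))^2\lesssim|W_x(2\rho)|\le|E(2\rho)|.$$
The statement about diameters now follows from Lemma 4(ii). $\square$

## 5. Proof of the theorem

Let $\lambda$ be given by Proposition 7 for $\varepsilon=\varepsilon_0/100$. Let $r\ge8\lambda$, and let $\delta$ be small.

### Step 1. The nice set

Let $Y$ be a component of $E(4\lambda\delta)$ that meets $D_c(2\delta)$. By Lemma 4, $Y\subset W_x(8\lambda\delta)$ for some $x$ with $W_x(2r\delta)$ simple. By BC($r$), $\operatorname{diam}W_x(2r\delta)<2\delta$. Lemma 5 with $\sigma=r\delta$ then gives $\operatorname{diam}Y\lesssim(8\lambda/r)^\alpha\delta$. We fix $r=r(d)$ so large that
$$\operatorname{diam}Y\le\delta/4.$$
In particular $D_c(\delta)\not\subset E(2\delta)$, so admissible families exist.

Let $U_c'$ be the union of $D_c(3\delta/2)$ and the components of $E(4\lambda\delta)$ that meet it. Each component of the open set $E(4\lambda\delta)$ is contained in $U_c'$ or disjoint from it, so $\partial U_c'$ misses $E(4\lambda\delta)$. Filling in the holes of $U_c'$ gives a simply connected domain $U_c$ with
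$$D_c(3\delta/2)\subset U_c\subset D_c(7\delta/4),\qquad\partial U_c\cap E(4\lambda\delta)=\emptyset.$$

Put $V_c=B_c(2\delta)\cap R^{-1}(U_c)$ and $V=\bigcup V_c$. Each $V_c$ is a simply connected domain with $B_c(\delta)\subset V_c\Subset B_c(2\delta)$, and
$$R^n(\partial V)\cap\overline V=\emptyset\qquad(n\ge1).\tag{5}$$
So for $n\ge1$ the closure of a component of $R^{-n}(V)$ misses $\partial V$. Together with (a) and (b), this shows that $V$ is nice.

### Step 2. The surgery

Let $(v_c)$ be admissible. By (a), $v_c\notin E(2\delta)$.

Rotate the sphere so that $R(c)=0$, and rescale so that $D_c(3\delta/2)=\mathbb D$. In this coordinate $|v_c|\le2/3$. For small $\delta$, the spherical metric near $U_c$ is as close as we like to a constant multiple of the Euclidean one. So (4) with $\rho=2\delta$ lets us apply Proposition 3 to $U_c$ and $E(2\delta)\cap U_c$. We obtain a $9$-qc homeomorphism $\eta_c$ of $\widehat{\mathbb C}$, equal to the identity outside $U_c$, with $\eta_c(v_c)=R(c)$ and conformal a.e. outside $U_c\setminus E(2\delta)$.

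Define
$$F=\eta_c^{-1}\circ R\ \text{ on }B_c(2\delta),\qquad F=R\ \text{ outside }B(2\delta).$$
The map $F$ is $9$-quasiregular and equals $R$ outside $V$. It has the same critical points and local degrees as $R$, and $F(c)=v_c$. It is conformal a.e. outside
$$T=\{z\in V:F(z)\notin E(2\delta)\}.$$
By (4) with $t=4\delta$, the set $U_c\setminus E(2\delta)$ has positive area. Hence so does $T\cap V_c$.

An $F$-orbit that visits $T$ never returns to $V$. So *the sets $F^{-n}(T)$, $n\ge0$, are pairwise disjoint.* They lie in $\bigcup_nF^{-n}(V)=\Omega$.

Let $\mu$ be the Beltrami coefficient of $F^{n+1}$ on $F^{-n}(T)$, and $0$ outside these sets. Then $F^*\mu=\mu$. The dilatation of $\mu$ is at most $9$, since only the last of the $n+1$ factors contributes. Let $\phi$ be the qc homeomorphism with coefficient $\mu$ that fixes three points chosen independently of $\delta$. Then
$$Q=\phi\circ F\circ\phi^{-1}$$
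is a rational map of degree $d$. This proves part 1.

### Step 3. The semiconjugacy

This is the standard pull-back argument. We use an elementary lifting fact. Let $p:W\to D$ be a map of topological discs equivalent to $z\mapsto z^m$, with $o\in D$ corresponding to $0$. Let $U\Subset D$ be a simply connected domain containing $o$. Let $\vartheta$ be a homeomorphism of $D$ that is the identity outside $U$ and, if $m>1$, fixes $o$. Then $\vartheta$ has a unique lift to $W$ that is the identity outside $p^{-1}(U)$. Indeed, $W\setminus p^{-1}(U)$ is connected, so the lift that fixes one of its points fixes all of them.

The homeomorphism $\eta_c\circ\xi_c$ fixes $R(c)$ and is the identity outside $U_c$. Lift it by $R:B_c(2\delta)\to D_c(2\delta)$ for each $c$, and extend by the identity. This gives a homeomorphism $\theta_0$ of $\widehat{\mathbb C}$ that fixes $C$, is the identity outside $V$, and satisfies
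$$\widetilde R=F\circ\theta_0.$$

By (b) and admissibility, the critical orbits of $F$ meet $B(2\delta)$ only in $C$, and no point of $C$ is $F$-periodic. So on each component $W$ of $F^{-n}(B_c(2\delta))$, the map $F^n$ is branched at most over $c$. As in Lemma 5, it is equivalent to $z^m$ with $m\le M$. Lift $\theta_0$ to all these components and extend by the identity to obtain a homeomorphism $\theta_n$. By uniqueness of lifts, $F\circ\theta_{n+1}=\theta_n\circ F$. Hence the maps $H_n=\theta_{n-1}\circ\dots\circ\theta_0$ satisfy
$$F\circ H_{n+1}=H_n\circ\widetilde R.\tag{6}$$

Call the components of $F^{-n}(V)$ *pieces of depth $n$*. The map $\theta_n$ preserves each of them and fixes all other points. By (5), the boundary of a piece $P$ of depth $n$ meets no deeper piece. So a deeper piece is contained in $P$ or disjoint from it, and $\theta_j(P)=P$ for all $j\ge n$.

Let $s_n$ be the supremum of the diameters of the pieces of depth at least $n$. For $k>n$,
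$$\operatorname{dist}(H_k(z),H_n(z))\le s_n.\tag{7}$$
Indeed, let $j\ge n$ be the first index, if any, such that $\theta_j$ moves $H_n(z)$. Then $H_n(z)$ lies in a piece of depth $j$, which is preserved by $\theta_j,\theta_{j+1},\dots$.

It remains to show that $s_n\to0$. Let $P$ be the piece of depth $n$ in a component $W$ as above. Fix a Riemann map $\chi_c:\phi(B_c(2\delta))\to\mathbb D$ sending $\phi(c)$ to $0$. There is a Riemann map $\psi:\mathbb D\to\phi(W)$ with $\chi_c\circ Q^n\circ\psi(z)=z^m$, and it omits $\phi(y_1)$ and $\phi(y_2)$. The sets
$$\psi^{-1}(\phi(P))\quad\text{and}\quad\psi^{-1}\big(\phi(P\cap F^{-n}(T))\big)$$
depend only on the pair $(c,m)$, which takes finitely many values. The first is relatively compact in $\mathbb D$, and the second has positive area. By Koebe's theorem,
$$(\operatorname{diam}\phi(P))^2\le L\,|\phi(F^{-n}(T))|$$
with $L$ independent of $n$ and $P$. The sets $\phi(F^{-n}(T))$ are disjoint, so their areas tend to $0$. Since $\phi^{-1}$ is uniformly continuous, $s_n\to0$.

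By (7), $H_n$ converges uniformly to a continuous map $H$, equal to the identity outside $\Omega$. By (6), $F\circ H=H\circ\widetilde R$. So $h=\phi\circ H$ satisfies part 2.

### Step 4. Letting $\delta\to0$

Every piece is a connected subset of $\Omega\subset E(2\delta)$. By (7) with $H_0=\mathrm{id}$ and Proposition 7, $H\to\mathrm{id}$ uniformly.

The map $\phi$ is normalized, $9$-qc, and conformal a.e. outside $E(2\delta)$. By Proposition 7 these sets decrease to a null set, so $\phi\to\mathrm{id}$ uniformly by (T1). Finally, $\operatorname{dist}(F,R)\le4\delta$.

Thus $h=\phi\circ H\to\mathrm{id}$ and $Q=\phi\circ F\circ\phi^{-1}\to R$. None of these bounds depends on $v_c$ or $\xi_c$. This proves part 3 and completes the proof of the theorem. $\blacksquare$

**Remark (the statement as printed).** Let $\xi$ be a homeomorphism equal to the identity outside $B(\delta)$, and let $v_c=R(c)$ be admissible. Assume, as in [RL, §2.1], that no critical point in $J$ is mapped to another. Then $m=1$ for all the maps $F^n:W\to B_c(2\delta)$ in Step 3, so $\theta_0$ need not fix $C$. Take $\xi_c=\mathrm{id}$ and replace $\theta_0$ by $\theta_0\circ\xi$. Steps 3 and 4 give $h\circ R\circ\xi=Q\circ h$. So $h\circ\xi^{-1}$ semiconjugates $\xi\circ R$ to $Q$, and it tends to the identity as $\delta\to0$.
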